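\documentclass[final,times,twocolumn]{elsarticle}
\usepackage{amssymb,amsmath,bm}
\usepackage[british]{babel}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{Equation of state of current-carrying string networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic strings formed in the early Universe can carry charges and currents. Simulations with constant comoving string width have found that the condensate equation of state $\omega_\sigma$ depends on the expansion rate, being $1/3$ only in the matter era, and that the charge and current coherence lengths grow with the horizon. We study both quantities analytically for thin strings of constant physical width. For random condensate phases and no leakage we prove that $|\omega_\sigma-1/3|\le\ell/(3T)$ for every expansion history. Here $\ell$ is the initial comoving coherence length and $T$ is a mean free time of the network, expected to be of order the conformal time during scaling. The bound is sharp to within a factor of two and allows for intercommutations and loop production. It holds for any microscopic model at small current, and for the transonic model at any current. Moreover, the comoving coherence length never exceeds $2\ell$, and the local current is not light-like, but time-like or space-like with equal probability. We also show that fixing the comoving width adds a spurious friction on the phase. On a straight string with $a\propto t^\lambda$ and $\lambda>1/3$, this changes the late-time equation of state to $(1-2\lambda)/(3\lambda)$. We give a modified field equation that removes the friction.
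\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intr}

Symmetry breaking in the early Universe can leave behind a network of cosmic strings \cite{Kibble}. If a second field condenses in their cores, the strings carry charge and current \cite{Witten}. These change the string dynamics and may stabilise loops as vortons \cite{Davis}. The outcome depends on whether the current is time-like (electric), space-like (magnetic) or light-like (chiral), so observational predictions require knowing which regime a network selects.

The standard analytic description is the charge-velocity-dependent one-scale (CVOS) model \cite{CVOS1,CVOS2,CVOS3}. Its classified scaling solutions include both chiral and non-chiral ones \cite{PM1,PM2}, depending on initial conditions and on uncalibrated bias parameters. The first network simulations were carried out by Correia, Martins and Pimenta \cite{CMP}, with the constant comoving width prescription \cite{PRS}. For $a\propto t^\lambda$ they found an electric network at $\lambda=1/2$, a chiral one at $\lambda=2/3$ and a magnetic one at $\lambda=3/4$. In all three cases the coherence lengths of charge and current grew linearly with conformal time.

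More recently, Jhun and Hiramatsu \cite{JH} simulated strings of constant physical width in the radiation era. They found comparable mean square charge and current, both decaying roughly as $a^{-2}$. They pointed out that this would follow on a locally straight string if left- and right-moving phase modes dominated and their correlation could be neglected. That assumption was not derived, and the effects of string motion, backreaction, intercommutation and expansion rate were left open.

Here we address these effects in the thin-string theory. We derive the decorrelation, with an explicit error bound, for networks in arbitrary motion and any expansion history. The condensate equation of state then tends to $1/3$ in every epoch, and the coherence lengths do not scale. We also identify a term, present only when the string width is modified, which makes the equation of state depend on the expansion rate. We report no new simulations.

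\section{Bosonic currents on thin strings}\label{model}

We consider the model of \cite{CMP}. An Abelian-Higgs field $\phi$ forms the strings, and a field $\sigma=|\sigma|e^{i\theta}$ with a global $U(1)$ symmetry condenses on them. The background is a flat expanding Universe with conformal time $\eta$ and $\Hc=\dot a/a\ge0$. In simulations the scalar couplings and the squared gauge coupling are multiplied by $a^{-2(1-\beta)}$ \cite{PRS,Bevis}, so that $\beta=1$ is the physical theory and $\beta=0$ has constant comoving width. With indices raised by the Minkowski metric, the action is
\begin{align}
S=\int d^4x\,a^{2(1-\beta)}\Big[&a^{2\beta}\big(|D\phi|^2+|\partial\sigma|^2\big)\nonumber\\
&-\frac{F_{\mu\nu}F^{\mu\nu}}{4e^2}-a^{4\beta}V\Big]\,,\label{field}
\end{align}
where $e$ and $V$ contain the physical couplings.

The bracket is the physical Lagrangian density for a scale factor $a^\beta$, and the prefactor is constant across a thin core. The usual thin-string action \cite{Witten,Peter,CVOS1} therefore becomes
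\begin{equation}\label{ws}
S=-\mu\int d\eta\,ds\;a^2\sqrt{-\gamma}\,f(\chi)\,,
\end{equation}
where $\chi=a^{-2\beta}\gamma^{ab}\partial_a\psi\,\partial_b\psi$. Here $\gamma_{ab}$ is induced by the Minkowski metric, $s$ is a coordinate along the string, and $\psi$ is the phase $\theta$ rescaled so that $f=1-\chi/2+O(\chi^2)$. Our results are statements about Eq.~(\ref{ws}), which neglects leakage of carriers into the bulk.

We treat two cases together. The first is the small-current limit of any model, in which $\psi$ is a test field on a Nambu-Goto string. This is the regime targeted in \cite{CMP}. The second is the transonic model $f=\sqrt{1-\chi}$ \cite{Nielsen,Carter95} at arbitrary current. All models share the same small-current limit, so it suffices to derive the transonic equations.

Let $\bm x(\eta,s)$ be the comoving position, let a prime denote $\partial_s$, and put $c=a^{-\beta}$. Define the four-component vectors $U=(\dot{\bm x},c\dot\psi)$ and $N=(\bm x',c\psi')$. The transonic Lagrangian is
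\begin{equation}
L=-\mu a^2\sqrt{(1-U^2)N^2+(U\cdot N)^2}\,.
\end{equation}
We choose the gauge $U\cdot N=0$ and set
\begin{equation}
\epsilon^2=\frac{N^2}{1-U^2}\,,\qquad q=\dot\psi\,,\qquad j=\frac{\psi'}{\epsilon}\,.
\end{equation}
We call $\epsilon\,ds$ the invariant length. It is a comoving quantity, and is never smaller than the ordinary comoving length. The equations of motion are
\begin{align}
\partial_\eta(a^2\epsilon\dot{\bm x})&=a^2(\bm x'/\epsilon)'\,,\label{xeq}\\
\partial_\eta\big(a^{2(1-\beta)}\epsilon q\big)&=a^{2(1-\beta)}j'\,.\label{qeq}
\end{align}
The Hamiltonian density is $\mu a^2\epsilon$, and its flux vanishes in this gauge. Its time derivative is therefore minus the explicit time derivative of $L$,
\begin{equation}
\partial_\eta(a^2\epsilon)=\Hc a^2\epsilon\big[2(1-U^2)+\beta c^2(q^2-j^2)\big]\,.
\end{equation}
This gives $\dot\epsilon=-g\epsilon$, with
\begin{equation}\label{g}
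g=\Hc\big\{2\dot{\bm x}^2+c^2[(2-\beta)q^2+\beta j^2]\big\}\ge0\,.
\end{equation}
Combining Eq.~(\ref{qeq}) with the identity $\partial_\eta(\epsilon j)=q'$, we find that $u_\pm=q\mp j$ obey
\begin{equation}\label{transport}
\dot u_\pm\pm\frac{u_\pm'}{\epsilon}=g\,u_\pm-(1-\beta)\Hc\,(u_++u_-)\,.
\end{equation}
Thus $u_+$ and $u_-$ travel along the right- and left-moving characteristics $ds/d\eta=\pm1/\epsilon$. In the physical theory the last term is absent and the two never mix. This is the separate conservation of the two currents noted by Carter \cite{Carter97}.

The physical theory has a second useful property. The vectors $U\mp N/\epsilon$ have unit length, so for $\beta=1$
\begin{equation}\label{closed}
\frac{u_\pm^2}{a^2}=1-\Big|\dot{\bm x}\mp\frac{\bm x'}{\epsilon}\Big|^2,\quad
g=\Hc\Big(1+\dot{\bm x}^2-\frac{\bm x'^2}{\epsilon^2}\Big)\,.
\end{equation}
Equation~(\ref{xeq}) and $\dot\epsilon=-g\epsilon$ then form a closed system, whose initial data involve the current only through $|u_\pm|$. Hence \emph{the string motion does not depend on the signs of $u_\pm$}, even with full backreaction. In flat space this can be read off from the known exact solution \cite{Carter95,Rybak}. Equation~(\ref{closed}) shows that it survives any expansion.

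\section{Initial conditions and diagnostics}\label{setup}

We consider piecewise smooth networks with finitely many intercommutations in any bounded region. Loops may be removed at any time. Characteristics continue through an intercommutation onto the reconnected strings, except on a core-sized piece of each string. There the thin-string description fails, and the phase mismatch creates new current.

We call an initial domain or an intercommutation a \emph{seed}. Each seed $\alpha$ sets
\begin{equation}\label{seed}
u_\pm=\varsigma_\alpha\,\bar u_\pm\,,\qquad \varsigma_\alpha\in\{-1,1\}\,,
\end{equation}
on a set of total invariant length at most $\ell$. The profiles $\bar u_\pm$ are arbitrary. Every characteristic comes from exactly one seed. Our statistical assumption is that \emph{the $\varsigma_\alpha$ are independent fair signs}. They are independent of all other random inputs, and the rules for choosing profiles, intercommuting and removing loops do not refer to them.

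For the initial domains of an infinite string this follows from the Kibble mechanism. Independent uniform phases, joined by the shortest path \cite{VV}, have independent differences that are uniform on $(-\pi,\pi)$. For intercommutations it is an idealisation: the mismatch is treated as a fresh random phase, and the current previously on the core-sized piece is neglected. We will also give a bound that does not need this idealisation.

By the \emph{history} of the network we mean $\bm x$, $\epsilon$, $|u_\pm|$ and the positions and profiles of the seeds. For $\beta=1$, Eq.~(\ref{closed}) shows that it is independent of the signs. We may therefore fix the history and average over the signs, an operation denoted by $\E$.

For a bounded worldsheet region $W$, selected using the history only, we write $d\Omega=\epsilon\,ds\,d\eta$ and define
\begin{equation}
Q^2=\frac{\E\int_Wq^2\,d\Omega}{\int_Wd\Omega}\,,\qquad J^2=\frac{\E\int_Wj^2\,d\Omega}{\int_Wd\Omega}\,.
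\end{equation}
As in \cite{CMP}, we set $K=Q^2-J^2$, $Y=(Q^2+J^2)/2$ and
\begin{equation}\label{omega}
\omega_\sigma=\frac{Q^2-J^2/3}{Q^2+J^2}=\frac13+\frac{K}{3Y}\,.
\end{equation}
Our $Q^2$ and $J^2$ are comoving. The fraction of the energy in the current is of order $a^{-2\beta}Y$.

The lattice estimators of \cite{CMP} use derivatives at fixed $\bm x$, so they differ slightly from ours. For a small current on a string of local speed $v$, the gradient of $\psi$ is tangent to the worldsheet, and
\begin{equation}
\partial_0\psi=\frac{q}{1-v^2}\,,\qquad
\nabla\psi=\frac{j\,\hat{\bm x}'}{\sqrt{1-v^2}}-\frac{q\,\dot{\bm x}}{1-v^2}\,,
\end{equation}
where $\hat{\bm x}'$ is the unit tangent. Summing over the Lorentz-contracted core gives the weight $(1-v^2)\,d\Omega$. The lattice integrands are therefore $q^2$ and $j^2$, each increased by the same amount $v^2q^2/(1-v^2)$. Their difference is unchanged and their sum is larger. Our upper bounds on $|\omega_\sigma-1/3|$ and lower bounds on $Q^2$ and $J^2$ thus also apply to the on-string part of these estimators.

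Finally, we need a time scale for the network. We divide $W$ into \emph{patches}, within each of which no two characteristics cross twice. On an open string two characteristics can only cross again after an intercommutation, so any causal diamond of long string without intercommutations is a patch.

Consider a patch $P$ with earliest time $\eta_P$. We label each characteristic that visits it by an invariant length coordinate $A_\pm$, measured at $\eta_P$ or at its birth, whichever is later. Let $u^P_\pm(A_\pm)$ be its amplitude at that moment, and $\tau_\pm(A_\pm)$ the conformal time it spends in $P$. We define
\begin{align}
\Ec_P&=\sum_\pm\int(u^P_\pm)^2\,dA_\pm\,,\\
T&=\frac{\sum_P\sum_\pm\int\tau_\pm\,(u^P_\pm)^2\,dA_\pm}{\sum_P\Ec_P}\,,\label{T}
\end{align}
with the integrals taken over the visiting characteristics. Thus $T$ is the energy-weighted mean time that a wave spends in a patch.

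\section{Scaling properties of physical strings}\label{results}

For $\beta=1$, any expansion with $\Hc\ge0$ and any history, the following statements hold.

\begin{enumerate}
\item[(i)] Wherever the two characteristics come from different seeds, $\E(q^2-j^2)=0$. Unless $u_+u_-=0$, the current there is time-like or space-like with probability $1/2$ each. On an infinite string without intercommutations, $\omega_\sigma=1/3$ exactly from a time $\ell/2$ after formation.
\item[(ii)] For any region and any division into patches,
\begin{equation}\label{main}
\frac{|K|}{Y}\le\frac{\ell}{T}\,,\qquad\Big|\omega_\sigma-\frac13\Big|\le\frac{\ell}{3T}\,.
\end{equation}
\item[(iii)] For any string segment $I$ at any time,
\begin{equation}\label{coh}
\E\Big(\int_Iq\,\epsilon\,ds\Big)^2\le2\ell\;\E\int_Iq^2\epsilon\,ds\,,
\end{equation}
and likewise for $j$. In other words, the integral coherence lengths never exceed $2\ell$.
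\item[(iv)] In the small-current limit, suppose that the ensemble mean of $u_\pm^2$ at birth is everywhere at least $u_0^2$. Then the ensemble averages obey $Q^2+J^2\ge u_0^2$ at all times.
\end{enumerate}

We start by solving Eq.~(\ref{transport}). The labels are constant along characteristics, so $\dot A_\pm=\mp A_\pm'/\epsilon$. Differentiating with respect to $s$ shows that $A'_\pm/\epsilon$ obeys the same transport equation as $u_\pm$. Let $G_\pm=\exp\int g\,d\eta$, integrated along the characteristic from its labelling time. Then
\begin{equation}\label{sol}
u_\pm=G_\pm u^P_\pm(A_\pm)\,,\qquad dA_\pm=G_\pm(\epsilon\,ds\mp d\eta)\,,
\end{equation}
and $G_\pm\ge1$ by Eq.~(\ref{g}). This has three consequences. Each characteristic keeps its sign, $|u_\pm|$ never decreases along it, and the invariant length occupied by a set of characteristics never increases. In particular, the right-movers of one seed always occupy a length of at most $\ell$, and so do its left-movers.

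At a point fed by seeds $\alpha\ne\alpha'$, the quantity $q^2-j^2=u_+u_-$ equals $\varsigma_\alpha\varsigma_{\alpha'}$ times a number fixed by the history. This proves the first two claims of (i). Next, take the rearmost right-mover and the rearmost left-mover of an initial domain. The invariant length $d$ between them starts at no more than $\ell$, and obeys $\dot d=-2-\int g\epsilon\,ds\le-2$ until they cross. After a time $\ell/2$ all the right-movers of that domain have passed all its left-movers. Without intercommutations they never meet again, which completes (i).

For (ii), Eq.~(\ref{sol}) gives $dA_+\,dA_-=2G_+G_-\,d\Omega$. The factors containing the motion and the expansion then cancel:
\begin{equation}\label{jac}
u_+u_-\,d\Omega=\tfrac12\,u^P_+(A_+)\,u^P_-(A_-)\,dA_+\,dA_-\,.
\end{equation}
Within a patch each pair of labels occurs at most once, and by (i) only pairs from the same seed survive the average. Let $M^\alpha_\pm$ be the integral of $|u^P_\pm|$ over the visiting labels of seed $\alpha$. These labels have measure at most $\ell$, so the Cauchy-Schwarz inequality gives $\sum_{\alpha,\pm}(M_\pm^\alpha)^2\le\ell\,\Ec_P$. Hence
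\begin{equation}\label{num}
\Big|\E\int_P(q^2-j^2)\,d\Omega\Big|\le\frac12\sum_\alpha M^\alpha_+M^\alpha_-\le\frac\ell4\,\Ec_P\,.
\end{equation}
On the other hand, $q^2+j^2=(u_+^2+u_-^2)/2$ and $d\Omega=dA_\pm\,d\eta/G_\pm$. Therefore
\begin{align}
\int_P(q^2+j^2)\,d\Omega&=\frac12\sum_\pm\int dA_\pm\,(u^P_\pm)^2\int G_\pm\,d\eta\nonumber\\
&\ge\frac12\sum_\pm\int\tau_\pm\,(u^P_\pm)^2\,dA_\pm\,,\label{den}
\end{align}
where the time integral covers the stay in $P$. Summing Eqs.~(\ref{num}) and (\ref{den}) over the patches gives $|K|/(2Y)\le\ell/(2T)$, which is Eq.~(\ref{main}). Averaging over histories as well only replaces $T$ by its weighted mean.

For (iii), write $q=\sum_\alpha\varsigma_\alpha q_\alpha$. Each $q_\alpha$ is fixed by the history and supported on an invariant length of at most $2\ell$. Cross terms average to zero on both sides of Eq.~(\ref{coh}), and the Cauchy-Schwarz inequality applies to each $\alpha$. The same argument works for $j$.

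For (iv), note that in the small-current limit the motion is also independent of the magnitudes $|u_\pm|$. We may then average over them at fixed motion, and $G_\pm\ge1$ gives a mean of $u_\pm^2$ of at least $u_0^2$ at every point. This completes the proof.

Equation~(\ref{main}) is optimal to within a factor of two. Take a small current on a static straight string, with $q=0$ and $j$ constant on domains of length $\ell$. A time $t\le\ell/2$ after formation, a fraction $1-2t/\ell$ of the string is fed by a single seed, and there $u_+=-u_-$. Averaging from formation over a time $T\ge\ell/2$ gives $\omega_\sigma-1/3=-\ell/(6T)$. The same example, with identically distributed domains, saturates (iv).

In a scaling network with string separation $\xi\propto\eta$, a long segment intercommutes with another about once per time $\xi$. One then expects patches with $T\sim\xi$, and
\begin{equation}
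\omega_\sigma=\tfrac13+O(\ell/\eta)
\end{equation}
in every epoch. The estimate $T\sim\xi$ is an input about the network geometry, whereas Eq.~(\ref{main}) holds for whatever $T$ the network has.

We now drop the assumption on intercommutation signs, in the small-current limit. Let $P$ be a diamond, so that every visiting right-mover crosses every visiting left-mover once. By Eq.~(\ref{jac}), $\int_Pu_+u_-\,d\Omega=\Delta_+\Delta_-/2$, where $\Delta_\pm=\int u^P_\pm\,dA_\pm$. Suppose that labels born at intercommutations have total measure at most $\ell_r$ in each family, and allow them arbitrary amplitudes. Their contribution to $\Delta_\pm$ has a square of at most $\ell_r\int(u^P_\pm)^2dA_\pm$, integrated over those labels. The initial domains obey the same bound in the mean, with $\ell$ in place of $\ell_r$. The triangle and Cauchy-Schwarz inequalities then give $\E(\Delta_+^2+\Delta_-^2)\le(\ell+\ell_r)\,\E\Ec_P$. With Eq.~(\ref{den}),
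\begin{equation}\label{robust}
\E\Big|\int_P(q^2-j^2)\,d\Omega\Big|\le\frac{\ell+\ell_r}{2T}\;\E\int_P(q^2+j^2)\,d\Omega\,,
\end{equation}
where $T$ is computed with averaged weights. The extra term is essentially the fraction of the string covered by the core-sized remnants of intercommutations. If their signs are independent, $\ell_r$ can be omitted. Since the modulus is inside the average, Eq.~(\ref{robust}) also controls typical single realisations.

These results change the interpretation of the usual diagnostics. By (i), $\omega_\sigma=1/3$ does not imply a light-like current. It describes a balanced mixture of electric and magnetic regions, and a test of true chirality requires the average of $|q^2-j^2|$.

By (ii) and (iv), $Q^2$ and $J^2$ are each at least $(1-\ell/2T)\,u_0^2/2$. The lengths $\xi_{Q,J}$ of \cite{CMP} are inverse root mean square comoving phase gradients, so they stay bounded and cannot grow linearly. The energy fraction in the current decays no faster than $a^{-2}$. The physical-width results of \cite{JH} are consistent with (ii) and lie at the edge of (iv).

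There is also a consequence for the CVOS model. With a linear equation of state and no biases, it evolves $Q^2$ and $J^2$ at the same rate, so that $K/Y$ is conserved \cite{CVOS1}. The exact relation following from Eq.~(\ref{transport}) is
\begin{equation}
\partial_\eta[\epsilon(q^2-j^2)]=g\epsilon(q^2-j^2)+2(qj'-jq')\,.
\end{equation}
The last term is not a total derivative and has no counterpart in that model. It is this term that erases the initial value of $K$ within a time $\ell/2$.

\section{Scaling properties at constant comoving width}\label{fat}

For $\beta<1$ the last term of Eq.~(\ref{transport}) is present. Its diagonal part compensates for the widening of the string, so the energy fraction in short waves redshifts correctly. Its off-diagonal part converts right-movers into left-movers at a rate $(1-\beta)\Hc$, and has no physical counterpart. To our knowledge this has not been noted before.

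The effect does not disappear with a larger dynamic range. Consider again a small current on a static straight string, with $q=0$ at $\eta_0$ and independent, identically distributed values of $j$, of zero mean, on domains of length $\ell$. Let $a\propto t^\lambda$ with $0<\lambda<1$, and define $n=(1-\beta)\lambda/(1-\lambda)$. We will show that for $n>1/2$
\begin{equation}\label{fatlaw}
Y\propto\frac1\eta\,,\qquad\omega_\sigma\to\frac{1-n}{3n}
\end{equation}
at late times. For $\beta=0$ and $\lambda>1/3$ the limit is $(1-2\lambda)/(3\lambda)$. This equals $0$, $-1/6$ and $-2/9$ for the three expansion rates of \cite{CMP}. By (i), the physical value for the same initial data is exactly $1/3$.

The initial spectrum of $j$ is $\Pi(k)\propto\sin^2(k\ell/2)/k^2$, which is bounded, integrable and nonzero at $k=0$. By Eq.~(\ref{qeq}),
\begin{equation}
J^2=\int_0^\infty\frac{dk}{\pi}\,\Pi F^2\,,\qquad Q^2=\int_0^\infty\frac{dk}{\pi}\,\Pi F_z^2\,,
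\end{equation}
where $z=k\eta$ and
\begin{equation}
F_{zz}+\frac{2n}{z}F_z+F=0\,,
\end{equation}
with $F=1$ and $F_z=0$ at $z_0=k\eta_0$. The mode energy $h=F^2+F_z^2$ obeys $h_z=-4nF_z^2/z\le0$.

The function $R=z^nF$ satisfies $R_{zz}+R=n(n-1)R/z^2$. By Gronwall's inequality, $R^2+R_z^2$ grows by at most a factor $e^{|n(n-1)|}$ for $z\ge1$. Hence $h\le C\min[1,(z_1/z)^{2n}]$, where $z_1=\max(1,z_0)$ and $C$ depends only on $n$. Modes with $k\eta_0>1$ therefore contribute $O(\eta^{-2n})$, which is negligible compared with $1/\eta$.

For the remaining modes we fix $z$ and let $\eta\to\infty$, so that $z_0\to0$. Let $F_*$ be the regular Bessel solution with $F_*(0)=1$. The difference $F-F_*$ starts with energy $O(z_0^2)$, which cannot grow, so $F$ and $F_z$ converge to $F_*$ and $F_{*z}$. Dominated convergence gives
\begin{equation}
\eta\,(J^2,Q^2)\to\frac{\Pi(0)}{\pi}\int_0^\infty(F_*^2,F_{*z}^2)\,dz\,.
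\end{equation}
Since $zh_*\to0$ at infinity, integration by parts yields
\begin{equation}
\int_0^\infty h_*\,dz=-\int_0^\infty z\,h_{*z}\,dz=4n\int_0^\infty F_{*z}^2\,dz\,.
\end{equation}
Thus $Q^2/(Q^2+J^2)\to1/(4n)$, which proves Eq.~(\ref{fatlaw}). The integral coherence length of the current is $\Pi(0)/J^2\propto\eta$, in contrast with (iii). The prescription alone therefore produces both a coherence length that scales and an equation of state that falls with the expansion rate.

For a full network there is a corresponding balance law. Equation~(\ref{transport}) implies
\begin{align}
\partial_\eta[\epsilon(q^2+j^2)]={}&g\epsilon(q^2+j^2)+2(qj)'\nonumber\\
&-4(1-\beta)\Hc\epsilon q^2\,.
\end{align}
For small currents $g=2\Hc\dot{\bm x}^2$. Integrating over the network and dividing by $\int\epsilon\,ds$, we obtain
\begin{equation}\label{balance}
\frac{d\ln Y}{d\ln a}=2v^2+2\tilde v^2-(1-\beta)\Big(2+\frac KY\Big)+\mathcal S\,.
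\end{equation}
Here $v^2$ and $\tilde v^2$ are the mean square velocities weighted by $\epsilon$ and by $\epsilon(q^2+j^2)$. The term $\mathcal S$ collects the effects of intercommutation, loop removal and any leakage. In the physical theory $K$ drops out. For $\beta=0$ and $Y\propto\eta^{-p}$, it is instead tied to the expansion rate:
\begin{equation}\label{sumrule}
\frac KY=p\,\frac{1-\lambda}{\lambda}-2+2v^2+2\tilde v^2+\mathcal S\,.
\end{equation}

\begin{table}
\begin{center}
\caption{Estimates of $K/Y$ at constant comoving width from Eq.~(\ref{sumrule}), assuming $\mathcal S=0$ and $\tilde v=v$. The velocities, the fitted exponents $p$ and the observed regimes are from \cite{CMP}.}\label{tab1}
\begin{tabular}{|c|c|c|c|}\hline
$\lambda$ & $1/2$ & $2/3$ & $3/4$\\ \hline
$v^2$ & $0.282$ & $0.231$ & $0.189$\\
Fitted $p$ & $2.307$ & $2.315$ & $2.230$\\ \hline
$K/Y$, fitted $p$ & $+1.4$ & $+0.08$ & $-0.50$\\
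$K/Y$, $p=2$ & $+1.1$ & $-0.08$ & $-0.58$\\ \hline
Observed & electric & chiral & magnetic\\ \hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab1} evaluates this relation with $\mathcal S=0$ and $\tilde v=v$. It gives the observed sequence of electric, nearly balanced and magnetic networks. For $p=2$, corresponding to linearly growing $\xi_{Q,J}$, the sign changes at $\lambda=1/(2-2v^2)$, which is $0.65$ for the matter era velocity. This suggests that the matter era is singled out only because $v^2\approx1/4$ there. The comparison is a consistency check rather than a derivation of the lattice results. It uses the measured decay as an input and ignores differences between estimators. Moreover, the deviations in \cite{CMP} are described as mild, so $\mathcal S$ is probably not negligible.

The spurious term can be removed while keeping the cores resolved. We propose evolving the condensate with
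\begin{align}
\ddot\sigma+2\Hc\dot\sigma={}&\nabla^2\sigma-a^{2\beta}\frac{\partial V}{\partial\sigma^*}\nonumber\\
&+2(1-\beta)\Hc\,\frac{i\sigma}{|\sigma|^2}\,{\rm Im}(\sigma^*\dot\sigma)\,.\label{fix}
\end{align}
The new term is bounded in modulus by $2(1-\beta)\Hc|\dot\sigma|$ and may be set to zero where $\sigma=0$. It vanishes for constant phase, so currentless strings evolve exactly as before. Multiplying by $\sigma^*$ and taking the imaginary part gives
\begin{equation}
\partial^\mu\big(a^{2\beta}|\sigma|^2\partial_\mu\theta\big)=0\,.
\end{equation}
The comoving cross-section of the core scales as $a^{-2\beta}$, so the transverse integral of $a^{2\beta}|\sigma|^2$ is constant. For thin strings with small currents the phase therefore obeys Eq.~(\ref{qeq}) with $\beta=1$, and statements (i)--(iv) apply. This requires the comoving phase gradient to remain well below the critical value of the widened string. We have not tested Eq.~(\ref{fix}) numerically.

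\section{Conclusions}\label{conc}

We have shown that the condensate equation of state of a physical thin-string network with random phases is $1/3$, up to a correction of at most $\ell/(3T)$, for every expansion history. This replaces measurements at three expansion rates with modified equations \cite{CMP} by a single bound for the physical ones. It also proves the decorrelation assumed in \cite{JH}, and extends it to moving and reconnecting strings and, in the transonic model, to currents of any strength. The value $1/3$ reflects equal amounts of electric and magnetic string, and the comoving coherence lengths remain bounded.

Constant comoving width evolution does not preserve these properties, because it couples left- and right-movers. We solved this effect exactly on a straight string, and found that it changes the equation of state by an amount of order unity at arbitrarily late times. Such simulations should therefore not be used to calibrate the CVOS bias parameters without a correction such as Eq.~(\ref{fix}). Repeating them with that equation would be a direct test: if leakage is small, $\omega_\sigma$ should approach $1/3$ at all three expansion rates and $\xi_{Q,J}$ should stop growing.

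Two extensions remain open. At finite current our proof is restricted to the transonic model, and it does not cover Witten strings near their critical current. We have also neglected leakage. In the small-current limit, a loss that multiplies $u_\pm$ by sign-independent factors $0\le D_\pm\le1$ preserves (i) and (iii). It also preserves (ii), with $\tau_\pm$ replaced by $\int D_\pm^2\,d\eta$ and $D_\pm$ measured from the labelling time, but it can violate (iv). Within the small-current theory, a lasting electric or magnetic bias thus requires correlated phases, or a process that couples the two directions of propagation or absorbs them within a few coherence lengths.

\end{document}
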